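\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textsc{Proof}.}{\hfill$\Box$\medskip}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathrm{RN}}

\begin{document}

\title{Infinitely Many Black Holes with the Same Charges \\ in Five-Dimensional Einstein-Maxwell-Chern-Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary, asymptotically flat black holes with spherical horizon and vanishing angular momenta in five-dimensional Einstein-Maxwell-Chern-Simons theory with coupling $\lambda$. For $\lambda>\frac{17}{8}$ and every $n\geq0$ we construct an extreme black hole of given charge $Q$ whose magnetic potential has exactly $n$ nodes. These solutions share one near-horizon geometry, and their masses approach $|Q|$ from below at the rate $\exp(-2\pi n/\sqrt{8\lambda-17})$. For $2<\lambda\leq\frac{17}{8}$ a nodeless solution exists, but the number of nodes is bounded. This proves the existence of the infinite sequence conjectured on numerical grounds by Bl\'azquez-Salcedo, Kunz, Navarro-L\'erida and Radu, and it gives the exact threshold. Moreover, for $\lambda>\frac{17}{8}$ we obtain infinitely many analytic, non-extreme black holes with the same charge $Q$, the same mass $M=|Q|$, and zero angular momenta.
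\end{abstract}

\section{Introduction}

For a Lorentzian metric $g$ and a Maxwell field $F=\dd A$ in five dimensions, the Einstein-Maxwell-Chern-Simons equations read
\begin{equation} \label{EMCS}
R_{\mu\nu}=\frac32\left(F_{\mu\rho}F_\nu{}^{\rho}-\frac16\,g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}\right),\qquad
\dd{*F}=\lambda\,F\wedge F.
\end{equation}
Here $\sqrt3\,F$ is the Maxwell field of \cite{BKNR2}, and $\lambda=1$ gives the bosonic part of minimal supergravity. We assume $\lambda>2$ throughout. In coordinates $(t,\xi,\theta,\phi_1,\phi_2)$ with $\theta\in[0,\frac\pi2]$ and $\phi_1,\phi_2\in[0,2\pi)$ we consider the $\R\times U(2)$-invariant fields
\begin{equation} \label{Ansatz}
\begin{split}
g & =-\frac{\Delta}{b^2c^2}\,\dd t^2+b^2\left(\frac{\dd\xi^2}{4\Delta}+g_2\right)+c^2(\sigma-\omega\,\dd t)^2,\\
A & =\chi\,\dd t+a\,(\sigma-\omega\,\dd t),
\end{split}
\end{equation}
where
\begin{equation*}
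g_2:=\dd\theta^2+\sin^2\theta\cos^2\theta\,(\dd\phi_1-\dd\phi_2)^2,\quad
\sigma:=\sin^2\theta\,\dd\phi_1+\cos^2\theta\,\dd\phi_2,
\end{equation*}
and $\Delta:=\xi^2-\eps^2$ with a parameter $\eps\geq0$. The functions $a$, $b>0$, $c>0$, $\chi$, $\omega$ depend only on $\xi\in(\eps,\infty)$. This is the ansatz of \cite{BKNR1}, \cite{BKNR2} in a different radial coordinate; the special form of the lapse $N=\sqrt\Delta/(bc)$ comes from integrating one of the Einstein equations. The horizon $\xi=\eps$ is a three-sphere, and we call it \emph{extreme} if $\eps=0$.

Mass and charge are normalized such that the Reissner-Nordstr\"om solution has $N^2=1-2M/r^2+Q^2/r^4$ and $\chi=Q/r^2$. By scaling and by the symmetry $(\phi_1,A)\mapsto(-\phi_1,-A)$, every charge $Q\neq0$ can be reduced to $Q=1$. For $Q=1$ and vanishing angular momenta, the Gauss law and the momentum constraint integrate to
\begin{equation} \label{Gauss}
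\chi_\xi=a\,\omega_\xi-\frac{q}{b^2c^2},\quad\omega_\xi=-\frac{p}{b^2c^4},\qquad q:=1-\lambda a^2,\quad p:=3a-\lambda a^3,
\end{equation}
and we require $\chi,\omega\to0$ as $\xi\to\infty$. In terms of
\begin{equation*}
v:=\log(b^2c^2),\quad w:=\log\frac{c^2}{b^2},\quad Y:=\frac{\Delta\,a_\xi}{c^2},\quad D:=\frac{\dd}{\dd\xi}\,\Delta\,\frac{\dd}{\dd\xi},
\end{equation*}
the remaining equations become the radial system
\begin{align}
Dv & =2-G, \label{Rv}\\
Dw & =2\e^w-2+\frac{3a^2}{b^2}-Z-3T, \label{Rw}\\
Y_\xi & =Ba, \label{Ra}
\end{align}
where $T:=\Delta\,a_\xi^2/c^2$, $Z:=p^2/(b^2c^4)$, and
\begin{equation*}
G:=\frac{a^2}{b^2}+\frac{2q^2}{b^2c^2}+Z+T,\qquad
B:=\frac1{b^2}-\frac{2\lambda q}{b^2c^2}+\frac{q(q+2)}{b^2c^4}.
\end{equation*}
The Reissner-Nordstr\"om solution is given by $a=0$ and $b^2=c^2=x$, where
\begin{equation*}
x:=\xi+m,\quad m:=\sqrt{1+\eps^2}.
\end{equation*}
We also use the variable $\tau$ defined by $\xi=\eps\cosh2\tau$, $\tau>0$, if $\eps>0$, and by $\xi=\e^{2\tau}$ if $\eps=0$. A prime always denotes $\dd/\dd\tau=2\sqrt\Delta\,\dd/\dd\xi$.

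A solution of \eqref{Rv}--\eqref{Ra} on $(\eps,\infty)$ will be called a \emph{black hole solution} if it satisfies the following two conditions. First,
\begin{equation} \label{Infinity}
|\varphi|+|\varphi'|=O(\xi^{-1/2})\quad(\xi\to\infty),\qquad
\varphi:=(u,w,\alpha):=\left(v-2\log x,\ w,\ \frac{a}{\sqrt x}\right).
\end{equation}
Second, $a$, $v$, $w$ are analytic at $\xi=\eps$ if $\eps>0$, whereas for $\eps=0$ they have finite limits and $a',v',w'\to0$ as $\xi\to0$. In the extreme case this says that a near-horizon geometry exists. The solution is \emph{trivial} if $a\equiv0$, and otherwise the zeros of $a$ in $(\eps,\infty)$ are its \emph{nodes}.

For $\lambda=1$, non-extreme black holes with spherical horizon and two axial symmetries are determined by their mass, charge and angular momenta, provided the exterior has trivial topology \cite{TYI}. The known explicit counterexamples to uniqueness change the topology of the horizon \cite{ER} or of the exterior \cite{KL}, and the infinite families of \cite{SWY} need a non-abelian gauge field. Following a suggestion in \cite{GMT}, Kunz and Navarro-L\'erida \cite{KN} solved \eqref{EMCS} numerically for $\lambda>1$. For $\lambda>2$ they found that uniqueness fails even for spherical horizons, and that rotating black holes with zero angular momentum appear. Bl\'azquez-Salcedo, Kunz, Navarro-L\'erida and Radu \cite{BKNR1}, \cite{BKNR2} then computed extreme solutions of this kind with up to 30 nodes (they count the zero at infinity as a node). These have a common horizon area, and their masses increase towards $|Q|$. The authors conjectured that the sequence is infinite. The relevant near-horizon geometries are studied in \cite{BKNR2}, and more general ones in \cite{CL}. To our knowledge, however, the existence of the non-static global solutions has not been proved, not even for a single node number.

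In this paper we prove the conjecture and determine the range of $\lambda$ in which it holds. In Section 2 we derive bounds for all nontrivial black hole solutions which are uniform in $\eps$ and in the number of nodes. In Section 3 we linearize at the Reissner-Nordstr\"om solution and locate the bifurcation points. In Section 4 the theorem of Rabinowitz yields branches with a fixed number of nodes which extend to $\eps\to0$. In Section 5 we pass to the limit. For $\lambda>\frac{17}8$ we obtain an extreme solution with exactly $n$ nodes for every $n\geq0$, and for large $n$ its mass satisfies
\begin{equation*}
C^{-1}\e^{-2\pi n/\nu}\leq1-M\leq C\,\e^{-2\pi n/\nu},\qquad\nu:=\sqrt{8\lambda-17}.
\end{equation*}
For $2<\lambda\leq\frac{17}8$ there is no such sequence. Since the branches start at masses $M>1$ and, for large $n$, end at masses $M<1$, infinitely many of them pass through $M=1$. This gives infinitely many non-extreme black holes with identical conserved charges.

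The value $\frac{17}8$ is the coupling at which $a$ violates the Breitenlohner-Freedman bound in the throat of the extreme Reissner-Nordstr\"om solution. That a Chern-Simons term can have this effect was observed for planar anti-de Sitter black holes in \cite{NOP}, and geometric laws caused by complex exponents are familiar from the Efimov effect (compare \cite{KLSS}).

\section{The Radial Equations}

We begin by writing the radial system in Lagrangian form. With $\kappa:=2\xi/\sqrt\Delta$ we have $\kappa\geq2$, $\kappa'=4-\kappa^2$, and $4Df=f''+\kappa f'$. Let
\begin{gather*}
S:=\log(b^2c)=\frac{3v-w}4,\quad\gamma:=\log c=\frac{v+w}4,\quad\Phi:=(S,\gamma,a),\\
U:=c^3+3a^2c+\frac{3q^2}c+\frac{p^2}{c^3},\quad
P:=\e^{-S}U=\e^w+\frac{3a^2}{b^2}+\frac{3q^2}{b^2c^2}+Z,\\
K:=\frac14S'^2+\frac34\gamma'^2+3T,\quad W:=4S+P,\quad H:=W-K.
\end{gather*}
Using $4T=a'^2/c^2$ and $\dd p/\dd a=3q$, one checks that \eqref{Rv}--\eqref{Ra} is equivalent to the Euler-Lagrange system of $\int\sqrt\Delta\,(K+W)\,\dd\tau$. In particular,
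\begin{equation} \label{EL}
S''+\kappa S'=8-2P,\qquad a''+(\kappa-2\gamma')a'=4c^2Ba,\qquad H'=2\kappa K.
\end{equation}
For $\eps>0$, the operator $4D$ is the radial Laplacian of a hyperbolic plane with geodesic radius $\tau$, and the system is the radial form of an analytic semilinear elliptic system. By elliptic regularity \cite{Morrey}, a solution which is $C^1$ up to $\tau=0$ with $\Phi'(0)=0$ is therefore analytic in $\xi$ at the horizon. For $\eps=0$ the system is autonomous in $\tau$, and its rest points are the critical points of $W$.

\begin{lemma} \label{Field}
Every black hole solution satisfies the constraint
\begin{equation} \label{Constraint}
K+4=P+\kappa S',
\end{equation}
and the fields given by \eqref{Ansatz}, \eqref{Gauss} solve \eqref{EMCS}.
\end{lemma}

\begin{proof}
Let $\mathcal I:=K+4-P-\kappa S'=4S+4-H-\kappa S'$. From \eqref{EL} we get $\mathcal I'=-2\kappa\mathcal I$, so that $\Delta\,\mathcal I$ is constant. Since $\kappa S'=4\xi S_\xi$, the function $\mathcal I$ is bounded at the horizon. Hence $\mathcal I\equiv0$.

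We orient spacetime by the orthonormal coframe
\begin{equation*}
N\dd t,\quad b\,\dd\tau,\quad b\,\dd\theta,\quad b\sin\theta\cos\theta\,(\dd\phi_1-\dd\phi_2),\quad c\,\hat\sigma,
\end{equation*}
numbered $0,\ldots,4$, where $\hat\sigma:=\sigma-\omega\,\dd t$. Then
\begin{equation*}
F=-\frac{q\,\dd\xi\wedge\dd t}{b^2c^2}+\dd a\wedge\hat\sigma+a\,\dd\sigma,\quad
*F=(Y\dd t-q\hat\sigma)\wedge\dd\sigma+\frac a{b^2}\,\dd t\wedge\dd\xi\wedge\hat\sigma,
\end{equation*}
and the Maxwell equation reduces to \eqref{Ra}. The Ricci tensor is obtained from the usual formulas for a circle bundle. The two sides of the Einstein equations, multiplied by $b^2$, are as follows:
\begin{equation*}
\begin{array}{lll}
00: & 4-2Dv-2Z, & 4q^2/(b^2c^2)+2T+2a^2/b^2,\\[0.5ex]
22,\ 33: & 4-2\e^w-Dv+Dw, & 2q^2/(b^2c^2)-2T+4a^2/b^2,\\[0.5ex]
44: & 2\e^w-2Z-Dv-Dw, & 2q^2/(b^2c^2)+4T-2a^2/b^2,\\[0.5ex]
04: & -p'/(bc^2), & -3qa'/(bc^2).
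\end{array}
\end{equation*}
They agree by \eqref{Rv} and \eqref{Rw}. For the combination $R_{00}+R_{11}-2R_{22}-R_{44}$, the corresponding equation is
\begin{equation*}
6T-2K+2\kappa S'-8+2\e^w+2Z=6T-\frac{6q^2}{b^2c^2}-\frac{6a^2}{b^2},
\end{equation*}
which is \eqref{Constraint}. All other components vanish by symmetry.
\end{proof}

\begin{lemma} \label{Geometry}
A black hole solution satisfies $a,Y=O(1/\xi)$ as $\xi\to\infty$. The corresponding spacetime is asymptotically flat with charge $1$, vanishing angular momenta, and mass $M=\eps+\frac12\int_\eps^\infty G\,\dd\xi$. The fields $g$ and $A$ extend to a null hypersurface $\xi=\eps$, analytically and with positive surface gravity if $\eps>0$, and continuously if $\eps=0$.
\end{lemma}

\begin{proof}
By \eqref{Infinity}, $a$ is bounded and $\xi\,\partial_\xi(a,Y)=(Y,a)+O(\xi^{-1/2})(|a|+|Y|)$. Levinson's theorem \cite[Theorem 1.3.1]{Eastham} gives a fundamental system asymptotic to $\xi^{\pm1}(1,\pm1)$, and so $a,Y=O(1/\xi)$. Hence $G=O(\xi^{-2})$, and \eqref{Rv} yields
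\begin{equation} \label{Mass}
\Delta\,v_\xi=2(\xi-\eps)-\int_\eps^\xi G=2\xi-2M+\int_\xi^\infty G.
\end{equation}
Thus $v=2\log\xi+2M/\xi+O(\xi^{-2})$. Further, $(D-2)w=O(w^2+\xi^{-3})$, and $D-2$ has the exponents $1$ and $-2$ at infinity. Variation of constants, applied twice, gives $w=O(\xi^{-2}\log\xi)$. With $r^2:=\xi+M$ we obtain $b^2,c^2=r^2+o(1)$, $N^2=1-2M/r^2+O(r^{-4})$, $\chi=r^{-2}+O(r^{-4})$, and $\omega=O(r^{-6})$. The angular momenta are determined by the coefficient of $r^{-4}$ in $\omega$, so they vanish.

Finally, we shift $t$, $\phi_1$, $\phi_2$ by functions of $\xi$ such that $\dd t_+=\dd t+b^2c\,\dd\xi/(2\Delta)$ and $\sigma_+-\omega\,\dd t_+=\sigma-\omega\,\dd t$. Then
\begin{equation*}
g=-N^2\dd t_+^2+c^{-1}\dd t_+\dd\xi+b^2g_2+c^2(\sigma_+-\omega\,\dd t_+)^2,
\end{equation*}
and $A=\chi\,\dd t_++a(\sigma_+-\omega\,\dd t_+)$ up to a gauge transformation. The surface gravity is the horizon value of $2\eps/(b^2c)$.
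\end{proof}

We will often apply the maximum principle on $[\eps,\infty)$, including the horizon. This is legitimate, since for $\eps>0$ we have $D=2\eps\,\partial_\xi$ at $\xi=\eps$, while for $\eps=0$ the limit of $\Phi$ is a rest point, at which both sides of \eqref{Rv}--\eqref{Ra} vanish. For example, if $a\equiv0$, then $Dw=2(\e^w-1)$ and $Du=2x^{-2}(1-\e^{-u})$, and hence $u=w=0$. The trivial solutions are therefore the Reissner-Nordstr\"om solutions, and they have mass $m$.

\begin{lemma} \label{Rest}
The function $W$ has exactly three critical points, $\Phi_\RN=(0,0,0)$ and $\Phi_\pm=(S_*,\gamma_*,\pm a_*)$, where $a_*>0$ and $S_*=\log(\frac14\min U)<0$. Its minimum is $H_*:=W(\Phi_\pm)=4+4S_*$, and $W\geq4=W(\Phi_\RN)$ on the plane $a=0$.
\end{lemma}

\begin{proof}
Minimizing in $S$ gives $W\geq4+4\log(U/4)$, with equality precisely if $\e^S=U/4$, which is the equation $W_S=0$. It thus suffices to study $U$ on the half-plane $c>0$. Since $p$ and $q$ have no common zero, the sublevel sets of $U$ are compact. For $a=0$ we have $U=c^3+3/c\geq4$, and $c=1$ is the only critical point. As $U(a,1)=4-6(\lambda-2)a^2+O(a^4)$, the minimum of $U$ is less than $4$ and is attained at a point with $a\neq0$.

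At a critical point with $a\neq0$ we have
\begin{equation*}
c^4-2\lambda qc^2+q(q+2)=0,\qquad c^6+a^2c^4-q^2c^2-a^2(q+2)^2=0.
\end{equation*}
In particular $q\neq0$. Let $s:=q/c^2$ and $l:=(q+2)/c^2$, so that $c^2=2/(l-s)$ and $\lambda a^2=(l-3s)/(l-s)$. Then $l>3s$, and the two equations become
\begin{equation*}
l=2\lambda-\frac1s,\qquad2\lambda(1-s^2)=(l-3s)(l^2-1).
\end{equation*}
If $s<0$, then $l>2\lambda$ and the right hand side of the second equation exceeds $2\lambda$. If $s\geq1$, then $l>3$ and the right hand side is positive. Both cases are impossible. Hence $0<s<1$, which forces $l>1$, and
\begin{equation*}
2\lambda=(l^2-1)\left(\frac{2\lambda-4}{1-s^2}+\frac{3s-1}{s+s^2}\right).
\end{equation*}
The derivative of the last fraction is $(1-s)(1+3s)/(s+s^2)^2>0$. Thus $l$ and the second factor increase with $s\in(0,1)$. The product is strictly increasing on the interval where $l>1$ and the second factor is positive. So $s$ is unique, and it determines $c$ and $a^2$.
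\end{proof}

From now on $C$ denotes positive constants which depend only on $\lambda$, unless stated otherwise.

\begin{lemma} \label{Bounds}
There is a number $\xi_1\geq1$, depending only on $\lambda$, such that every nontrivial black hole solution satisfies $2\eps\leq\xi_1$, $\lambda a^2<3$, $S\geq S_*$, $S'>0$, and
\begin{gather}
(1+\xi)\left(|u|+|w|+|u'|+|w'|\right)\leq C,\quad|\kappa\Phi'|+|\Phi''|\leq C\quad\text{on }(\eps,\infty), \label{B1}\\
B\geq\frac1{2b^2},\quad aa'<0,\quad|a'|\leq C|a|\quad\text{on }[\xi_1,\infty). \label{B2}
\end{gather}
\end{lemma}

\begin{proof}
If $\lambda a^2\geq3$, then $q\leq-2$ and $B>0$. Since $a\to0$ at infinity, the maximum principle for \eqref{Ra} gives $\lambda a^2<3$.

By \eqref{EL} and \eqref{Constraint} we have $S''-\kappa S'=-2K$, so $S$ is a concave function of $\xi$. As $S\to\infty$, it follows that $S'>0$. At the horizon $K=0$ and hence $P\leq4$, i.e., $\e^S\geq U/4$. Therefore $S\geq S_*$ everywhere. Integrating $DS\leq2$ we find $\Delta S_\xi\leq2(\xi-\eps)$, and so $\kappa S'\leq8$. Now \eqref{Constraint} implies $3T\leq K\leq P+4$, and \eqref{Rw} yields
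\begin{equation*}
\e^w-6-\frac{3q^2}{b^2c^2}-2Z\ \leq\ Dw\ \leq\ 2\e^w-2+\frac{3a^2}{b^2}.
\end{equation*}
Note that $b^2=\e^{(2S-w)/3}$, $b^2c^2=\e^{(4S+w)/3}$, and $b^2c^4=\e^{2S+w}$. Evaluating the first inequality at a positive maximum of $w$ and the second one at a negative minimum, we obtain $|w|\leq C$.

Next, let $\tilde v:=v-2\log(\xi+\eps)$. Then $\Delta\tilde v_\xi=-\int_\eps^\xi G\leq0$ and $\tilde v\to0$ at infinity, so that $b^2c^2\geq(\xi+\eps)^2$. Together with the bounds for $S$ and $w$ this gives $b^2,c^2\geq(1+\xi)/C$. Consequently, $|B-b^{-2}|\leq C(1+\xi)^{-2}$, and $B\geq1/(2b^2)$ for all $\xi$ beyond some $\xi_1=\xi_1(\lambda)\geq1$. We have
\begin{equation} \label{aY}
(aY)_\xi=T+Ba^2,
\end{equation}
and $aY$ vanishes at the horizon and at infinity. The right hand side of \eqref{aY} is positive for $\xi\geq\xi_1$. Hence $aY<0$ there, and $\eps<\xi_1$. After doubling $\xi_1$ we have $2\eps\leq\xi_1$.

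Integrating \eqref{aY} over $(\eps,\infty)$ shows that $\int(T+a^2/b^2)\leq C$, and so $\int G\leq C$. It follows that $|\tilde v|+|\tilde v'|\leq C/\xi$ on $[\xi_1,\infty)$, and the same holds for $u$. Since $S$ is increasing, $S\leq C$ on $(\eps,\xi_1]$. Thus $b^2$ and $c^2$ are comparable to $1+\xi$ everywhere, and $P$, $K$, $T$ are bounded. On $(\eps,\xi_1]$ we integrate \eqref{Rv}--\eqref{Ra} from the horizon and get $|\Delta\Phi_\xi|\leq C(\xi-\eps)$, which bounds $\kappa\Phi'=4\xi\Phi_\xi$.

Now let $\xi\geq\xi_1$. On $[\xi,2\xi]$ we have $|a|\leq|a(\xi)|$ and $|Y_\xi|\leq C|a(\xi)|/\xi$, and by the mean value theorem $|Y|\leq C|a(\xi)|$ at some point of this interval. Hence $|Y(\xi)|\leq C|a(\xi)|$, which completes the proof of \eqref{B2} and gives $T\leq C/\xi$. Therefore $Dw=k(\xi)w+O(1/\xi)$, where $k=2(\e^w-1)/w\geq1/C$. Since $D\xi^{-1}\leq0$, comparison with $\pm C/\xi$ shows that $|w|\leq C/\xi$. Then $w''+\kappa w'=O(1/\xi)$, and $|w'|\leq C/\xi$ follows by interpolation. The bound for $\Phi''$ is read off from the equations.
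\end{proof}

The function $H$ increases at a definite rate near each node, as long as it stays below $4$.

\begin{corollary} \label{Cost}
For every nontrivial black hole solution, $H$ is strictly increasing and $H\geq H_*$. If $\tau$ is a node and $H(\tau)<4$, then
\begin{equation*}
(4-H(\tau))^2\leq C\,\big(H(\tau+1)-H(\tau)\big).
\end{equation*}
\end{corollary}

\begin{proof}
We have $H'\geq4K>0$, and $H=W\geq H_*$ at the horizon. By \eqref{B1}, $K$ and $|K'|$ are bounded, so that $K(\tau)^2\leq C\int_\tau^{\tau+1}K$. At a node, $K=W-H\geq4-H$ by Lemma \ref{Rest}.
\end{proof}

\begin{lemma} \label{Horizon}
Let $\eps=0$, and let $\Phi$ be a solution of the radial system such that $\Phi$ and $\Phi'$ are bounded as $\tau\to-\infty$. Then $\Phi'\to0$, and $\Phi$ tends to a rest point as $\tau\to-\infty$. If $a\not\equiv0$, this point is $\Phi_+$ or $\Phi_-$.
\end{lemma}

\begin{proof}
Since $H$ is bounded and $H'=4K$, the function $K$ is integrable at $-\infty$. As $\Phi''$ and $\Phi'''$ are bounded, it follows that $\Phi',\Phi''\to0$. The limit set of $\Phi$ is connected and consists of rest points, so it is a single point by Lemma \ref{Rest}. If this point is $\Phi_\RN$, then the coefficients of the equation for $a$ in \eqref{EL} converge to those of
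\begin{equation} \label{Throat}
a''+2a'+(8\lambda-16)\,a=0.
\end{equation}
Both characteristic roots of \eqref{Throat} have negative real part. Hence there is a positive definite quadratic form in $(a,a')$ which is non-increasing in $\tau$ near $-\infty$. Since it tends to $0$ as $\tau\to-\infty$, we get $a\equiv0$.
\end{proof}

The nodes of a nontrivial solution are simple zeros, because \eqref{Ra} is linear in $a$ once $B$ and $c$ are given. They lie below $\xi_1$ and do not accumulate at the horizon, so their number is finite.

\section{The Reissner-Nordstr\"om Case}

At a trivial solution, \eqref{Ra} linearizes to
\begin{equation} \label{Lin}
\left(\frac{\Delta\,y_\xi}{x}\right)_\xi=\left(\frac1x-\frac{2\lambda}{x^2}+\frac3{x^3}\right)y,\qquad\Delta=x^2-2mx+1.
\end{equation}
By means of $y=\sqrt x\,\alpha$ this is equivalent to
\begin{equation} \label{V}
D\alpha=V\alpha,\qquad V:=\frac34-\frac{4\lambda+m}{2x}+\frac{15}{4x^2}.
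\end{equation}
For $\eps>0$ we denote by $\iota(\eps)$ the Morse index of the form $\int_\eps^\infty(\Delta\alpha_\xi^2+V\alpha^2)\,\dd\xi$, with no boundary condition at the horizon.

\begin{lemma} \label{Spectrum}
There are numbers $\eps_0^*\geq\eps_1^*\geq\ldots\geq0$ which tend to $0$, and whose positive members are distinct, with the following properties.
\begin{enumerate}
\item[(a)] For $\eps>0$, equation \eqref{Lin} has a nontrivial solution which is bounded on $(\eps,\infty)$ if and only if $\eps=\eps_n^*$ for some $n$. This solution has exactly $n$ zeros. Moreover, $\iota(\eps)$ is the number of $n$ with $\eps_n^*>\eps$.
\item[(b)] We have $\eps_0^*=\frac12\sqrt{\lambda^2-4}$, and $\eps_n^*>0$ for all $n$ if $\lambda>\frac{17}8$.
\item[(c)] For $\eps=0$, a nontrivial solution of \eqref{Lin} which is bounded at infinity has at least one zero, and it has infinitely many zeros if $\lambda>\frac{17}8$.
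\end{enumerate}
\end{lemma}

\begin{proof}
The function $1/x$ solves \eqref{Lin} with $2\lambda$ replaced by $4m$. The substitution $y=f/x$ therefore gives $(\Delta x^{-3}f_\xi)_\xi=-(2\lambda-4m)x^{-4}f$. With $z:=(m+\eps)/x$ and $\beta:=(m+\eps)^{-2}\in(0,1]$, this becomes
\begin{equation} \label{SL}
-\left(z^3(1-z)(1-\beta z)f_z\right)_z=\Gamma(\beta)\,z^2f,\qquad z\in(0,1),
\end{equation}
where $\Gamma(\beta):=2\lambda\sqrt\beta-2(1+\beta)$. The exponents at $z=0$ are $0$ and $-2$, so $y$ is bounded at infinity if and only if $f$ is bounded at $z=0$. Under the same substitution, the form defining $\iota(\eps)$ turns into a positive multiple of the form of \eqref{SL}.

For $\beta<1$, the form $\int z^3(1-z)(1-\beta z)f_z^2\,\dd z$ in $L^2((0,1),z^2\dd z)$ is comparable to the Jacobi form obtained for $\beta=0$. Its spectrum thus consists of simple eigenvalues $0=\mu_0(\beta)<\mu_1(\beta)<\ldots$ tending to infinity. The eigenfunctions are the solutions which are bounded at both ends, and the $n$-th of them has exactly $n$ zeros (see \cite{Weidmann}). By the min-max principle, $\mu_n$ is continuous and non-increasing in $\beta$. Since $\lambda>2$, the function $\Gamma$ increases strictly from $-2$ to $2\lambda-4$. Hence $\mu_n=\Gamma$ has at most one root in $(0,1)$. Let $\eps_n^*$ be the corresponding value of $\eps$, and let $\eps_n^*:=0$ if there is no root. This proves (a).

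For $n=0$ the root is given by $m=\lambda/2$. The Hardy quotient $\int(1-z)^2f_z^2/\int f^2$ has infimum $\frac14$ on the test functions supported in any interval $(z_0,1)$. Choosing $n+1$ almost optimal functions with disjoint supports close to $1$, we find $\limsup_{\beta\to1}\mu_n(\beta)\leq\frac14$. Since $2\lambda-4>\frac14$ for $\lambda>\frac{17}8$, we obtain (b).

Now let $\beta=1$. If $f>0$ on $(0,1)$, then $z^3(1-z)^2f_z=-(2\lambda-4)\int_0^zs^2f(s)\,\dd s$ implies $f\to-\infty$ as $z\to1$, a contradiction. Finally, the exponents at $z=1$ are $\frac12(-1\pm\sqrt{17-8\lambda})$, and they are non-real for $\lambda>\frac{17}8$.
\end{proof}

\section{The Non-Extreme Case}

We first describe the possible limits of nontrivial solutions. The main point is that nodes can be lost only if the limit is the extreme Reissner-Nordstr\"om solution.

\begin{lemma} \label{Compact}
Consider a sequence of nontrivial black hole solutions with parameters $\eps_k\geq0$, masses $M_k$, and $n_k$ nodes. Along a subsequence, $\eps_k\to\eps$, the solutions converge in $C^1_{\mathrm{loc}}(\eps,\infty)$ to a black hole solution, and $M_k$ converges to its mass. Moreover, the following holds along this subsequence.
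\begin{enumerate}
\item[(a)] If the limit is nontrivial, then it has exactly $n_k$ nodes for all large $k$.
\item[(b)] If the limit is trivial and $\eps>0$, then $\eps=\eps_n^*$ for some $n$, and $n_k=n$ for all large $k$.
\item[(c)] If the limit is trivial and $\eps=0$, then $n_k\geq1$ for all large $k$, and $n_k\to\infty$ if $\lambda>\frac{17}8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{Bounds} gives a convergent subsequence, and the limit satisfies \eqref{B1} and \eqref{Infinity}. If $\eps>0$, we have $C^1$ convergence on compact subsets of $\tau\in[0,\infty)$ and $\Phi'(0)=0$, so the limit is analytic at the horizon. If $\eps=0$, the horizon condition follows from Lemma \ref{Horizon}. By \eqref{B2} and \eqref{aY},
\begin{equation} \label{Tail}
\int_\xi^\infty\left(T+\frac{a^2}{b^2}\right)\leq2\,|aY|(\xi),\qquad\xi\geq\xi_1.
\end{equation}
Thus $\int_\xi^\infty G\leq C/\xi+2|aY|(\xi)$. Letting first $k\to\infty$ and then $\xi\to\infty$ in \eqref{Mass}, we obtain the convergence of the masses.

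Suppose that $\eps>0$, and put $h:=\sinh2\tau$. The function $a_k$ solves the Volterra equation
\begin{equation*}
a_k(\tau)=a_k(0)+4\int_0^\tau\frac{c_k^2(s)}{h(s)}\int_0^sh\,B_k\,a_k\,\dd\tilde s\,\dd s .
\end{equation*}
Hence $a_k(0)\neq0$, and $a_k/a_k(0)$ converges in $C^1_{\mathrm{loc}}[0,\infty)$ to the solution $y$ of the limiting linear equation with $y(0)=1$. By \eqref{B2} we have $yy'\leq0$ for $\xi\geq\xi_1$, so $y$ is bounded and has no zero there. Since its zeros are simple, their number is $n_k$ for large $k$. If the limit is nontrivial, then $y$ is a multiple of $a$. Otherwise $y$ solves \eqref{Lin}, and Lemma \ref{Spectrum}(a) applies.

Next, suppose that $\eps=0$ and that the limit is nontrivial. By Lemma \ref{Horizon}, its function $H$ tends to $H_*$ at the horizon. Choose $\eta\in(0,4-H_*)$ such that $(4-H_*-\eta)^2>C\eta$ with the constant of Corollary \ref{Cost}. Then choose $\xi_2<\xi_1$ such that the limit has no node in $(0,\xi_2]$ and satisfies $H<H_*+\eta$ at $\xi=\e^2\xi_2$. For large $k$ we have $H_*\leq H_k<H_*+\eta$ on $(\eps_k,\e^2\xi_2]$. A unit step in $\tau$ multiplies $\xi$ by at most $\e^2$. Hence, by Corollary \ref{Cost}, $a_k$ has no node in $(\eps_k,\xi_2]$. There are no nodes in $[\xi_1,\infty)$, and on $[\xi_2,\xi_1]$ their number is preserved under $C^1$ convergence. This proves (a).

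In case (c), the functions $a_k/a_k(\xi_1)$ and their $\tau$-derivatives are uniformly bounded on $[\xi_1,\infty)$ by \eqref{B2}. Along a further subsequence they converge in $C^1_{\mathrm{loc}}(0,\infty)$ to a nontrivial solution of \eqref{Lin} which is bounded at infinity. Each of its zeros is simple and thus a limit of nodes of $a_k$. The assertion follows from Lemma \ref{Spectrum}(c).
\end{proof}

For $\eps>0$ we regard $\varphi$ as an element of the Banach space
\begin{equation*}
X:=\left\{\varphi\in C^1([0,\infty),\R^3):\ \varphi'(0)=0,\ \ \sup_{\tau\geq0}\,\e^\tau(|\varphi|+|\varphi'|)<\infty\right\}.
\end{equation*}
We will use the global bifurcation theorem in the following form (see \cite{Rabinowitz} and \cite[Theorem II.3.3]{Kielhoefer}). Let $\mathcal K:(0,\infty)\times X\to X$ be continuously differentiable, with $\mathcal K(\eps,0)=0$, and compact on bounded sets on which $\eps$ stays away from $0$. Suppose that $I-\partial_\varphi\mathcal K(\eps,0)$ is invertible in a punctured neighborhood of $\eps^*$, and that its Leray-Schauder index changes at $\eps^*$. Then $(\eps^*,0)$ lies in the closure of the set of nonzero fixed points, and its connected component in this closure is either non-compact or contains a point $(\eps,0)$ with $\eps\neq\eps^*$.

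\begin{theorem} \label{Branch}
Let $n=0$, or let $\lambda>\frac{17}8$ and $n\geq0$ be arbitrary. Then there is a connected set $\mathcal C_n\subset(0,\infty)\times X$ of black hole solutions which contains the trivial solution $(\eps_n^*,0)$, and all its other elements are nontrivial with exactly $n$ nodes. Every value $\eps\in(0,\eps_n^*)$ is attained on $\mathcal C_n$, and the mass is continuous on $\mathcal C_n$.
\end{theorem}

\begin{proof}
We insert
\begin{gather*}
b^2=x\,\e^{(u-w)/2},\quad c^2=x\,\e^{(u+w)/2},\quad\frac{a'}{\sqrt x}=\alpha'+\frac{x'}{2x}\,\alpha,\\
\frac qx=\frac1x-\lambda\alpha^2,\quad\frac p{x^{3/2}}=\alpha\left(\frac3x-\lambda\alpha^2\right)
\end{gather*}
into \eqref{Rv}, \eqref{Rw} and the second equation in \eqref{EL}. With $\Lambda:=\mathrm{diag}\,(0,8,3)$ the system takes the form
\begin{equation} \label{Fixed}
(-4D+\Lambda)\varphi=\left(-\frac{8u}{x^2},\ 0,\ (3-4V)\alpha\right)+\mathcal N.
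\end{equation}
Here $\mathcal N$ is an analytic function of $\varphi$, $\varphi'$ and the bounded quantities $1/x$, $x'/x$, and it vanishes to second order in $(\varphi,\varphi')$. For $\varphi\in X$, the right hand side of \eqref{Fixed} is $O(\e^{-2\tau})$.

The operator $4D=\partial_\tau^2+2\coth(2\tau)\,\partial_\tau$ does not depend on $\eps$, and $\psi:=(\cosh2\tau)^{-3/4}$ satisfies $-D\psi\geq\frac3{16}\psi$. By the maximum principle, $-4D+\Lambda$ has a bounded inverse which maps continuous functions of order $O(\psi)$ to functions with $\varphi'(0)=0$ and $\varphi,\varphi',\varphi''=O(\psi)$. The latter space is compactly embedded in $X$. Hence \eqref{Fixed} is a fixed point problem $\varphi=\mathcal K(\eps,\varphi)$ of the type described above, and its solutions are precisely the non-extreme black hole solutions.

The derivative $\partial_\varphi\mathcal K(\eps,0)$ is diagonal. Its first entry has no positive eigenvalue, by the maximum principle, and its second entry is zero. The third entry $L:=(-4D+3)^{-1}(3-4V)$ maps $X$ into the Hilbert space with squared norm $\int(4\Delta\alpha_\xi^2+3\alpha^2)\,\dd\xi$, on which it is compact and self-adjoint. Eigenfunctions in this space for nonzero eigenvalues are regular at the horizon and $O(\xi^{-3/2})$ at infinity, so they belong to $X$. Since
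\begin{equation*}
\langle(I-L)\alpha,\alpha\rangle=4\int(\Delta\alpha_\xi^2+V\alpha^2)\,\dd\xi,
\end{equation*}
the operator $I-L$ is invertible unless $\eps$ is one of the $\eps_j^*$, and the index is $(-1)^{\iota(\eps)}$. By Lemma \ref{Spectrum} it changes at $\eps_n^*$.

Let $\mathcal C_n$ be the component through $(\eps_n^*,0)$. By Lemma \ref{Compact}(b), its trivial elements are of the form $(\eps_j^*,0)$, and we assign the node number $j$ to them. By Lemma \ref{Compact}, the mass is then continuous and the node number is locally constant on $\mathcal C_n$. So the node number is always $n$, and $(\eps_n^*,0)$ is the only trivial element. Consequently $\mathcal C_n$ is not compact. If $\eps$ were bounded away from $0$ on $\mathcal C_n$, then $\mathcal C_n$ would be a closed and, by Lemma \ref{Bounds}, bounded set of fixed points, and hence compact. Therefore $\inf\eps=0$ on $\mathcal C_n$.
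\end{proof}

\begin{remark} \label{Invariant}
A nontrivial solution has $\omega\not\equiv0$, so $\partial_t$ is not hypersurface orthogonal. If there are no nodes, then $p$ has a fixed sign and the horizon angular velocity $\omega(\eps)$ is nonzero, although the angular momenta vanish. Moreover, the number of nodes is a geometric invariant of $(g,F)$. Indeed, the hypersurfaces $\xi=\mathrm{const}$ are the components of the level sets of the non-constant analytic function $F_{\mu\nu}F^{\mu\nu}$, and the nodes are those on which the pull-back $a\,\dd\sigma$ of $F$ vanishes.
\end{remark}

\section{The Extreme Case}

\begin{theorem} \label{Extreme}
Let $n=0$, or let $\lambda>\frac{17}8$ and $n\geq0$ be arbitrary. Then there is a nontrivial extreme black hole solution with exactly $n$ nodes, which is a limit of solutions in $\mathcal C_n$. Up to the symmetry $(a,\omega)\mapsto(-a,-\omega)$, all nontrivial extreme solutions have the same near-horizon geometry $\Phi_+$. Their horizon area $2\pi^2\e^{S_*}$ is smaller than that of the extreme Reissner-Nordstr\"om solution.
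\end{theorem}

\begin{proof}
We apply Lemma \ref{Compact} to a sequence in $\mathcal C_n$ with $\eps_k\to0$. Case (c) is excluded because $n_k=n$, so we are in case (a). The remaining assertions follow from Lemmas \ref{Rest} and \ref{Horizon}.
\end{proof}

We now study extreme solutions with many nodes. They spend a long interval of $\tau$ near $\Phi_\RN$, and almost all nodes lie in this interval. We write $A_1\asymp A_2$ if the quotient is bounded above and below by positive constants which do not depend on $k$ and $\xi$.

\begin{lemma} \label{Long}
Suppose that there is a sequence of nontrivial extreme black hole solutions with $n_k\to\infty$ nodes. Then $\lambda>\frac{17}8$, the sequence converges to the extreme Reissner-Nordstr\"om solution, and there are numbers $\delta_k$ such that, for large $k$,
\begin{equation} \label{Amplitude}
\delta_k\asymp\e^{-2\pi n_k/\nu},\qquad a_k^2+a_k'^2\asymp\frac{\delta_k}\xi\quad\text{on }[\delta_k,\xi_1].
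\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Compact}(a), every limit of a subsequence is trivial, which proves the convergence. For the trivial solution, $H$ is strictly increasing and tends to $4$ as $\tau\to-\infty$.

The linearization at $\Phi_\RN$ consists of \eqref{Throat} and the equations $v''+2v'=8v$, $w''+2w'=8w$. Thus $(\Phi_\RN,0)$ is a hyperbolic rest point in phase space. Variation of constants with the stable and unstable projections gives a neighborhood $\mathcal U$ and a number $\vartheta>0$ such that an orbit which stays in $\mathcal U$ during $[s_1,s_2]$ satisfies there
\begin{equation} \label{Saddle}
|\Phi-\Phi_\RN|+|\Phi'|\leq C\left(\e^{-\vartheta(\tau-s_1)}+\e^{-\vartheta(s_2-\tau)}\right).
\end{equation}
There is some $\eta\in(0,4-H_*)$ such that, for the solutions of our sequence, $|H-4|\leq\eta$ on $[\tau,\tau+1]$ implies $(\Phi,\Phi')(\tau)\in\mathcal U$. To see this, note that such pieces of orbits are uniformly bounded, by Lemma \ref{Bounds} and $4S\leq H+K$. Any limit as $\eta\to0$ has $H\equiv4$ and hence $K\equiv0$, so it is the rest point $\Phi_\RN$.

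Fix $\tau_*$ with $\e^{2\tau_*}\leq\xi_1$ such that the trivial solution has $H(\tau_*+1)<4+\eta$. Define $\tau_k$ by $H_k(\tau_k)=4-\eta$, and let $\delta_k:=\e^{2\tau_k}$. Then $\tau_k\to-\infty$, and for large $k$ the $k$-th orbit stays in $\mathcal U$ during $[\tau_k,\tau_*]$.

The equation for $a$ in \eqref{EL} has uniformly bounded coefficients, so an interval of unit length contains a bounded number of nodes. By Corollary \ref{Cost}, each node $\tau\leq\tau_k$ satisfies $H_k(\tau+1)-H_k(\tau)\geq\eta^2/C$. As $H_*\leq H_k\leq4+\eta$ on $(-\infty,\tau_k+1]$, the number of such nodes is bounded. The number of nodes beyond $\tau_*$ is bounded as well, because there are none for $\xi\geq\xi_1$.

On $[\tau_k,\tau_*]$, the function $f:=\e^\tau a_k/c_k$ solves
\begin{equation*}
f''+(8\lambda-17)f=\rho f,\qquad\rho:=4c^2B+(1-\gamma')^2-\gamma''+8\lambda-17.
\end{equation*}
Here $\rho$ is a smooth function on phase space which vanishes at the rest point. By \eqref{Saddle}, $|\rho|\leq C\e^{-\vartheta d}$, where $d:=\min\{\tau-\tau_k,\tau_*-\tau\}$.

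Suppose that $\lambda\leq\frac{17}8$. We have $|\rho|\leq1/(4d^2)$ wherever $d\geq d_0$, with $d_0$ independent of $k$. Sturm comparison with the positive solution $\sqrt d$ of Euler's equation shows that $f$ has at most one zero in each half of this region. Then $n_k$ is bounded, a contradiction.

Hence $\lambda>\frac{17}8$. We introduce Pr\"ufer variables by $\nu f=R\sin\Theta$ and $f'=R\cos\Theta$. They satisfy $|\Theta'-\nu|\leq|\rho|/\nu$ and $|R'/R|\leq|\rho|/\nu$, and $\int|\rho|\leq C$. Consequently,
\begin{equation*}
n_k=\frac\nu\pi\,|\tau_k|+O(1),\qquad\e^{2\tau}(a_k^2+a_k'^2)\asymp R^2\asymp R(\tau_k)^2\quad\text{on }[\tau_k,\tau_*].
\end{equation*}
The second relation extends up to $\xi=\xi_1$, since the coefficients of the equation for $a$ are bounded.

It remains to show that $(a_k,a_k')(\tau_k)$ stays away from $0$. If not, a subsequence of the translates $\Phi_k(\,\cdot+\tau_k)$ converges on $(-\infty,0]$ to a bounded solution with $a\equiv0$ and $H(0)=4-\eta$. By Lemma \ref{Horizon} this solution tends to $\Phi_\RN$ as $\tau\to-\infty$. Then $H\geq4$, a contradiction.
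\end{proof}

\begin{theorem} \label{Law}
If $2<\lambda\leq\frac{17}8$, then the number of nodes of the nontrivial extreme black hole solutions is bounded. If $\lambda>\frac{17}8$, then there are constants $n_0$ and $C$ such that every extreme black hole solution with $n\geq n_0$ nodes satisfies
\begin{equation*}
C^{-1}\exp\left(-\frac{2\pi n}{\sqrt{8\lambda-17}}\right)\leq1-M\leq C\exp\left(-\frac{2\pi n}{\sqrt{8\lambda-17}}\right).
\end{equation*}
\end{theorem}

\begin{proof}
The first assertion is contained in Lemma \ref{Long}. For the second one, it suffices to show that every sequence as in Lemma \ref{Long} has a subsequence along which $(1-M_k)/\delta_k$ tends to a finite positive limit. We drop the index $k$ on the functions. Note that now $x=1+\xi$ and $\Delta=\xi^2$.

Let $G_1:=G-2/(b^2c^2)$. Then $|G_1|\leq C(a^2+a'^2)/x$, and so Lemma \ref{Bounds} and \eqref{Amplitude} give
\begin{equation} \label{G1}
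|G_1|\leq C\min\{1,\delta_k/\xi\}\leq C(\delta_k/\xi)^{3/4}\quad\text{on }(0,\infty).
\end{equation}
Equation \eqref{Rv} reads $Du=2x^{-2}(1-\e^{-u})-G_1$. The function $u$ is bounded and tends to $0$ at infinity, and $D\xi^{-3/4}=-\frac3{16}\xi^{-3/4}$. The maximum principle therefore yields
\begin{equation} \label{u}
|u|\leq C(\delta_k/\xi)^{3/4}.
\end{equation}
The function $\xi/x$ lies in the kernel of $D-2x^{-2}$, and \eqref{Mass} shows that $\xi^2u_\xi\to-2(M_k-1)$ at infinity. Multiplying the equation for $u$ by $\xi/x$ and integrating, we obtain the identity
\begin{equation} \label{Deficit}
2(M_k-1)=\int_0^\infty\frac\xi x\,G_1\,\dd\xi+2\int_0^\infty\frac\xi{x^3}\left(\e^{-u}-1+u\right)\dd\xi.
\end{equation}
By \eqref{u}, the last integral is $O(\delta_k^{3/2})$.

Along a subsequence, $a/\sqrt{\delta_k}$ converges in $C^1_{\mathrm{loc}}(0,\infty)$ to a solution $y$ of \eqref{Lin}. It satisfies $y^2+y'^2\asymp1/\xi$ on $(0,\xi_1]$. It is bounded at infinity, and hence $y,y'=O(1/\xi)$ there. Further,
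\begin{equation*}
\frac{G_1}{\delta_k}\to G_0:=\frac{\xi^2y_\xi^2}x+\left(\frac1x-\frac{4\lambda}{x^2}+\frac9{x^3}\right)y^2
\end{equation*}
pointwise, and $\xi|G_1|/\delta_k$ is bounded by \eqref{G1}. For $\xi\geq\xi_1$ we have $|G_1|\leq C(T+a^2/b^2)$, so that \eqref{Tail} gives
\begin{equation*}
\limsup_{k\to\infty}\frac1{\delta_k}\int_\xi^\infty|G_1|\leq C\,\frac{\xi^2|yy_\xi|}x\longrightarrow0\qquad(\xi\to\infty).
\end{equation*}
From \eqref{Deficit} it now follows that $2(M_k-1)/\delta_k\to\int_0^\infty(\xi/x)\,G_0\,\dd\xi$.

This integral can be evaluated by an identity of Pohozaev type. Let $\alpha:=y/\sqrt x$ and
\begin{equation*}
\Pi:=\xi\left[\left(\xi\alpha_\xi+\tfrac12\alpha\right)^2-\left(V+\tfrac14\right)\alpha^2\right].
\end{equation*}
Equation \eqref{V} gives $\Pi_\xi=-\xi V_\xi\alpha^2$, and \eqref{Lin} gives
\begin{equation*}
\frac\xi x\,G_0-\frac{\dd}{\dd\xi}\left(\frac{\xi^3yy_\xi}{x^2}-\frac{\xi^2y^2}{2x^3}\right)
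=\xi\left(\frac{15}{2x^4}-\frac{4\lambda+1}{2x^3}\right)y^2=-\xi V_\xi\alpha^2.
\end{equation*}
The expression under the derivative vanishes at $0$ and at infinity, and $\Pi$ vanishes at infinity. Hence
\begin{equation*}
\lim_{k\to\infty}\frac{2(1-M_k)}{\delta_k}=\lim_{\xi\to0}\Pi(\xi).
\end{equation*}
Since $V+\frac14\to-\frac14\nu^2$ as $\xi\to0$, we have $\Pi\asymp\xi(y^2+y'^2)\asymp1$ near $0$. So the limit is finite and positive.
\end{proof}

Combining the three theorems, we arrive at the failure of uniqueness for regular, non-extreme black holes.

\begin{corollary}
Let $\lambda>\frac{17}8$ and $Q\neq0$. For each sufficiently large $n$ there is an open interval containing $|Q|$, every point of which is the mass of a non-extreme black hole with charge $Q$, vanishing angular momenta, and exactly $n$ nodes.

In particular, \eqref{EMCS} has infinitely many pairwise inequivalent, stationary, asymptotically flat, analytic solutions with a non-degenerate horizon $S^3$ and exterior region $\R\times(0,\infty)\times S^3$, all of which have charge $Q$, mass $M=|Q|$, and zero angular momenta. For each $M\neq|Q|$, only finitely many node numbers occur.
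\end{corollary}

\begin{proof}
We may assume $Q=1$. Let $n\geq n_0$, and let $M^{(n)}$ be the mass of the solution from Theorem \ref{Extreme}. By Theorem \ref{Law} we have $M^{(n)}<1$, and by Lemma \ref{Compact} this number is a limit of masses on $\mathcal C_n$. The trivial element of $\mathcal C_n$ has mass $m_n:=\sqrt{1+(\eps_n^*)^2}>1$. Since $\mathcal C_n$ is connected and the mass is continuous, every value in $(M^{(n)},m_n)$ is attained at a nontrivial element of $\mathcal C_n$. By Remark \ref{Invariant}, solutions with different $n$ are inequivalent. Finally, any sequence with $n_k\to\infty$ falls under case (c) of Lemma \ref{Compact}, and hence $M_k\to1$.
\end{proof}

\begin{remark}
For the extreme solutions we assert only a continuous extension to the horizon and convergence to the near-horizon geometry. The expansions in \cite{BKNR1} contain non-integer powers, so smoothness should not be expected in general. We also do not prove that the extreme solution with $n$ nodes is unique up to sign, or that the masses increase monotonically with $n$, as the numerical data in \cite{BKNR1} suggest.
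\end{remark}

\begin{thebibliography}{99}

\bibitem{BKNR1}
{\sc J.~L.~Bl\'azquez-Salcedo, J.~Kunz, F.~Navarro-L\'erida, and E.~Radu},
{\em Sequences of extremal radially excited rotating black holes},
Phys. Rev. Lett. {\bf 112} (2014), 011101.

\bibitem{BKNR2}
{\sc J.~L.~Bl\'azquez-Salcedo, J.~Kunz, F.~Navarro-L\'erida, and E.~Radu},
{\em Radially excited rotating black holes in Einstein-Maxwell-Chern-Simons theory},
Phys. Rev. D {\bf 92} (2015), 044025.

\bibitem{CL}
{\sc A.~Colling and J.~Liu},
{\em Charged and rotating near-horizon geometries in five dimensions},
preprint, arXiv:2606.26263.

\bibitem{Eastham}
{\sc M.~S.~P.~Eastham},
{\em The Asymptotic Solution of Linear Differential Systems},
Oxford University Press, 1989.

\bibitem{ER}
{\sc R.~Emparan and H.~S.~Reall},
{\em A rotating black ring solution in five dimensions},
Phys. Rev. Lett. {\bf 88} (2002), 101101.

\bibitem{GMT}
{\sc J.~P.~Gauntlett, R.~C.~Myers, and P.~K.~Townsend},
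{\em Black holes of $D=5$ supergravity},
Class. Quantum Grav. {\bf 16} (1999), 1--21.

\bibitem{KLSS}
{\sc D.~B.~Kaplan, J.-W.~Lee, D.~T.~Son, and M.~A.~Stephanov},
{\em Conformality lost},
Phys. Rev. D {\bf 80} (2009), 125005.

\bibitem{Kielhoefer}
{\sc H.~Kielh\"ofer},
{\em Bifurcation Theory}, 2nd ed., Applied Mathematical Sciences {\bf 156}, Springer, New York, 2012.

\bibitem{KL}
{\sc H.~K.~Kunduri and J.~Lucietti},
{\em Black hole non-uniqueness via spacetime topology in five dimensions},
J. High Energy Phys. {\bf 10} (2014), 082.

\bibitem{KN}
{\sc J.~Kunz and F.~Navarro-L\'erida},
{\em $D=5$ Einstein-Maxwell-Chern-Simons black holes},
Phys. Rev. Lett. {\bf 96} (2006), 081101.

\bibitem{Morrey}
{\sc C.~B.~Morrey},
{\em On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I},
Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{NOP}
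{\sc S.~Nakamura, H.~Ooguri, and C.-S.~Park},
{\em Gravity dual of spatially modulated phase},
Phys. Rev. D {\bf 81} (2010), 044018.

\bibitem{Rabinowitz}
{\sc P.~H.~Rabinowitz},
{\em Some global results for nonlinear eigenvalue problems},
J. Funct. Anal. {\bf 7} (1971), 487--513.

\bibitem{SWY}
{\sc J.~A.~Smoller, A.~G.~Wasserman, and S.-T.~Yau},
{\em Existence of black hole solutions for the Einstein-Yang/Mills equations},
Commun. Math. Phys. {\bf 154} (1993), 377--401.

\bibitem{TYI}
{\sc S.~Tomizawa, Y.~Yasui, and A.~Ishibashi},
{\em Uniqueness theorem for charged rotating black holes in five-dimensional minimal supergravity},
Phys. Rev. D {\bf 79} (2009), 124023.

\bibitem{Weidmann}
{\sc J.~Weidmann},
{\em Spectral Theory of Ordinary Differential Operators},
Lecture Notes in Mathematics {\bf 1258}, Springer, Berlin, 1987.

\end{thebibliography}
\end{document}
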